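\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Cone}{Cone}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\ten}{\otimes}
\newcommand{\lten}{\otimes^{\mathbf{L}}}
\newcommand{\tm}{\mathsf{M}}
\newcommand{\tr}{\mathsf{t}}
\newcommand{\bl}{\square}

\numberwithin{equation}{section}

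\begin{document}

\title[Derived simplicity is undecidable]{Derived simplicity is undecidable for algebras with two simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To every Turing machine we attach a finite-dimensional algebra which is derived simple exactly when the machine halts. The algebra has two simple modules and radical cube zero, and the construction works over any field. Hence no algorithm recognises derived simple algebras. In contrast, we give an algorithm for algebras with two simple modules and finite global dimension.
\end{abstract}

\maketitle

\section{Introduction}

A recollement, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, cuts the unbounded derived category of an algebra into the derived categories of two other algebras. An algebra admitting no such cut is called derived simple. These algebras are the factors in which every stratification ends, so it is a basic problem to recognise them. Local rings are derived simple \cite{AKL}, and so are blocks of group algebras \cite{LY12}; early non-local examples are due to Wiedemann \cite{Wiedemann} and Happel \cite{Happel}. Criteria for several variants of the notion are given in \cite{AKLY} and \cite{Li}. For algebras with two simple modules and finite global dimension over an algebraically closed field, Liu and Yang \cite{LY16} proved that those which are not derived simple are derived equivalent to quasi-hereditary algebras. All these results concern special classes, and they leave open whether a general test exists.

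\begin{question}\label{q}
Is there an algorithm which, given a finite-dimensional algebra by a quiver with relations, decides whether it is derived simple?
\end{question}

We have not seen the recognition problem stated in this effective form in the literature. The answer is negative, already for two simple modules.

\begin{theorem}[=\ref{t:undecidable}]\label{t:1}
From a Turing machine $\tm$ one can compute a quiver with two vertices and a set of monomial and binomial relations with coefficients $\pm1$, such that over every field the resulting algebra $A(\tm)$ has radical cube zero and is derived simple if and only if $\tm$ halts. In particular, derived simplicity is undecidable over every field.
\end{theorem}

Neither parameter can be lowered. An algebra with one simple module is derived simple, and for two simple modules and radical square zero the answer can be read off the quiver (Corollary~\ref{c:rad2}).

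The proof has two steps. We first build a local algebra with radical cube zero and two modules over it, whose $n$-th Tor group detects the periodic orbits of a given transducer on words of length $n$ and $n+1$. We then put the algebra and the modules into a Morita context. Its socle is so large that only one recollement is possible, and this recollement exists precisely when the higher Tor groups vanish.

Modules whose syzygies drift through a parameter space go back to Schulz \cite{Schulz}, and Jorgensen and \c{S}ega \cite{JS} used them to produce isolated non-zero Tor groups. Undecidability results for graded algebras were obtained by Anick \cite{Anick} from Diophantine equations. The use of socle elements to confine a self-orthogonal complex to one degree is taken from \cite{AKLY,Li}.

The quiver of $A(\tm)$ has loops, so its global dimension is infinite \cite{Igusa}. This cannot be avoided.

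\begin{theorem}[=\ref{t:decidable}]\label{t:2}
Let $k$ be the algebraic closure of a prime field. There is an algorithm which decides derived simplicity for finite-dimensional $k$-algebras with two simple modules and finite global dimension.
\end{theorem}

Here we combine the dichotomy and the Hochschild cohomology computation of \cite{LY16} with a bound for the size of a smallest exceptional pair. We do not know whether Theorem~\ref{t:2} extends to three or more simple modules.

The two theorems are proved in Section~\ref{s:main}. Section~\ref{s:example} contains a family of ten-dimensional examples, and shows that in characteristic zero the problem stays undecidable for one fixed quiver and algebras of dimension $89$.

\smallskip

In what follows $k$ denotes a field, algebras are $k$-algebras, and unadorned tensor products are over $k$. Modules are right modules unless stated otherwise. The radical of a finite-dimensional algebra is denoted by $J$.

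\section{Preliminaries}

We collect what is needed on recollements, stratifying ideals, exceptional pairs and Turing machines.

\subsection{Recollement and derived simplicity}\label{ss:recollement}

For an algebra $A$ write $\cd(A)=\cd(\Mod A)$. Its compact objects form the subcategory $\per(A)=\thick(A)$ of perfect complexes. A \emph{recollement} \cite{BBD} is a diagram of triangle functors
\begin{equation}\label{eq:recollement}
\xymatrix{\cd(B)\ar[rr]|{i_*}&&\cd(A)\ar[rr]|{j^*}\ar@/^15pt/[ll]|{i^!}\ar@/_15pt/[ll]|{i^*}&&\cd(C)\ar@/^15pt/[ll]|{j_*}\ar@/_15pt/[ll]|{j_!}}
\end{equation}
in which $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$ are adjoint triples, the functors $i_*,j_!,j_*$ are fully faithful, and the essential image of $i_*$ is the kernel of $j^*$. The algebra $A$ is \emph{derived simple} if there is no such diagram with $B$ and $C$ non-zero algebras.

\begin{lemma}\label{l:recollement}
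In a recollement \eqref{eq:recollement} put $Z=j_!(C)$.
\begin{itemize}
\item[(a)] $Z$ is perfect and $\Hom(Z,Z[n])=0$ for $n\neq0$.
\item[(b)] The essential image of $i_*$ consists of the objects $M$ with $\Hom(Z,M[n])=0$ for all $n$.
\item[(c)] $\thick(i^*(A))=\per(B)$.
\end{itemize}
\end{lemma}

\begin{proof}
The functors $j^*$ and $i_*$ preserve coproducts, so their left adjoints preserve compact objects. Since $j_!$ is fully faithful, (a) follows. Part (b) holds because $\Hom(Z,M[n])=H^n(j^*M)$. Similarly $\Hom(i^*(A),N[n])=H^n(i_*N)$, so $i^*(A)$ is a compact generator of $\cd(B)$. This gives (c) by \cite[Theorem 5.3]{Keller}.
\end{proof}

An object $N$ of a triangulated category $\mathcal T$ is \emph{silting} if $\thick(N)=\mathcal T$ and $\Hom(N,N[n])=0$ for $n>0$. We need the following result.

\begin{lemma}[{\cite[Theorem 2.26]{AI}}]\label{l:silting}
Let $\mathcal T$ be a Krull--Schmidt triangulated category with an indecomposable silting object $N$. Then every silting object $N'$ satisfies $\add N'=\add N[n]$ for some integer $n$.
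\end{lemma}

\subsection{Stratifying ideals}\label{ss:stratifying}

For an idempotent $e\in A$ put
\[
Q_e=\Cone\bigl(Ae\lten_{eAe}eA\longrightarrow A\bigr)\in\cd(A).
\]
This complex has no cohomology in positive degrees. We have $H^0(Q_e)=A/AeA$, the space $H^{-1}(Q_e)$ is the kernel of the multiplication $Ae\ten_{eAe}eA\to A$, and $H^{-n-1}(Q_e)=\Tor_n^{eAe}(Ae,eA)$ for $n\geq1$. The ideal $AeA$ is \emph{stratifying} if $H^n(Q_e)=0$ for all $n<0$. In that case there is a recollement \eqref{eq:recollement} with $B=A/AeA$ and $C=eAe$, see \cite[Section 2.1]{CPS}.

For any $e$, let $\mathcal Y_e$ be the subcategory of all $M\in\cd(A)$ with $H^*(M)e=0$. Then $Q_e\in\mathcal Y_e$, while $Ae\lten_{eAe}eA$ lies in the localising subcategory generated by $eA$ and so has no morphisms to $\mathcal Y_e$. Therefore the left adjoint of the inclusion $\mathcal Y_e\subseteq\cd(A)$ sends $A$ to $Q_e$, and
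\begin{equation}\label{eq:Q}
\Hom(Q_e,Q_e[n])\cong H^n(Q_e),\qquad \End(Q_e)\cong A/AeA.
\end{equation}

\subsection{Exceptional pairs}\label{ss:pairs}

Write $\Hom^*(M,N)=\bigoplus_n\Hom(M,N[n])$, regarded as a graded vector space. A pair $(E,F)$ in $\per(A)$ is \emph{exceptional} if $\Hom^*(E,E)=k=\Hom^*(F,F)$ and $\Hom^*(F,E)=0$. It is \emph{full} if $\thick(E\oplus F)=\per(A)$. With $W=\Hom^*(E,F)$, the triangles
\begin{equation}\label{eq:mutation}
L\to W\ten E\to F\to L[1],\qquad E\to W^*\ten F\to R\to E[1]
\end{equation}
define the mutations $(L,E)$ and $(F,R)$. These are full exceptional pairs whenever $(E,F)$ is one \cite{Bondal}.

A full exceptional pair gives a recollement \eqref{eq:recollement} with $B=C=k$, $i_*(k)=E$ and $j_!(k)=F$. We use the following two facts from \cite{LY16}.

\begin{lemma}[{\cite[Section 3]{LY16}}]\label{l:LY}
Let $k$ be algebraically closed and let $A$ be a finite-dimensional algebra with two simple modules and finite global dimension.
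\begin{itemize}
\item[(a)] If $A$ is not derived simple, then $\per(A)$ has a full exceptional pair.
\item[(b)] If $(E,F)$ is a full exceptional pair and $m=\dim\Hom^*(E,F)\geq1$, then $A$ is derived equivalent to a graded $m$-Kronecker algebra and $\sum_p\dim HH^p(A)=m^2$.
\end{itemize}
\end{lemma}

\subsection{Turing machines}\label{ss:turing}

Our machines are deterministic and have one tape with cells $1,2,\ldots$. They start on the blank tape with the head on cell $1$. We require that in this run the head never falls off the left end, and that the machine can halt only with the head on cell $1$. Any machine can be brought effectively into this form, so the halting problem is undecidable for these machines.

Let $\Gamma$ be the finite set of descriptions of a cell: a tape symbol, together with a state if the head is on the cell. Let $\bl\in\Gamma$ describe a blank cell without the head, let $s\in\Gamma$ describe cell $1$ at the start, and let $H\subseteq\Gamma$ consist of the descriptions containing a halting state. There is a map $\varphi\colon\Gamma^3\to\Gamma$ such that one step of the run replaces $c_1c_2\cdots$ by the sequence whose $i$-th term is $\varphi(c_{i-1},c_i,c_{i+1})$, where $c_0=\bl$. We take $\varphi(b,c,d)=c$ if none of $b,c,d$ carries the head. Triples with several heads, or with a halting state, receive arbitrary values.

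\section{The main results}\label{s:main}

We attach an algebra with two simple modules to a piece of linear data, and express its derived simplicity by an eigenvalue condition. Theorem~\ref{t:1} follows by choosing data which simulate a Turing machine. Theorem~\ref{t:2} is proved in the last subsection. We begin with the Tor groups.

\subsection{The algebra of a transducer: Tor groups}\label{ss:tor}

By a \emph{transducer} $\tr$ we mean two non-zero finite-dimensional vector spaces $U$ and $V$ with linear maps
\[
\beta\colon U\to V,\qquad \tau\colon V\ten U\to U\ten V,\qquad \gamma\colon V\to U.
\]
For $n\geq1$ define $\beta_n\colon U^{\ten n}\to U^{\ten(n-1)}\ten V$ and $\Theta_n\colon U^{\ten n}\to U^{\ten n}$ by
\[
\beta_1=\beta,\qquad \beta_{n+1}=(1\ten\tau)(\beta_n\ten1),\qquad \Theta_n=(1\ten\gamma)\beta_n.
\]
One should think of $U$ as spanned by letters and of $V$ as spanned by states. The operator $\Theta_n$ turns the first letter of a word into a state, moves this state to the right through the word by means of $\tau$, and turns the final state into the last letter.

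We define a graded algebra $A(\tr)=A_0\oplus A_1\oplus A_2$. Its degree zero part is $ke\oplus kf$, with orthogonal idempotents $e$ and $f$, and
\[
A_1=U\oplus V\oplus kx\oplus ky,\qquad A_2=(U\ten V)\oplus xV\oplus Uy\oplus kz.
\]
Here $xV$ and $Uy$ are copies of $V$ and $U$. The spaces $U$, $V$, $U\ten V$ lie in $eA(\tr)e$, the spaces $kx$, $xV$ in $fA(\tr)e$, the spaces $ky$, $Uy$ in $eA(\tr)f$, and $z$ in $fA(\tr)f$. For $u,u'\in U$ and $v,v'\in V$ the products are
\begin{equation}\label{eq:products}
\begin{gathered}
u\cdot u'=v\cdot v'=0,\qquad u\cdot v=u\ten v,\qquad v\cdot u=-\tau(v\ten u),\\
x\cdot v=xv,\qquad x\cdot u=x\beta(u),\qquad u\cdot y=uy,\qquad v\cdot y=\gamma(v)y,\\
x\cdot y=z,\qquad y\cdot x=0.
\end{gathered}
\end{equation}
Associativity is automatic, since a product of three elements of positive degree is zero. Thus $J=A_1\oplus A_2$, $J^2=A_2$ and $J^3=0$. The quiver has two vertices, one arrow in each direction, and $\dim U+\dim V$ loops at $e$. Moreover,
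\begin{equation}\label{eq:dim}
\dim A(\tr)=(\dim U+2)(\dim V+2)+1.
\end{equation}
As a matrix algebra,
\[
A(\tr)=\begin{pmatrix}\Lambda&Y\\ X&k[z]/(z^2)\end{pmatrix},
\]
where $\Lambda=k\oplus U\oplus V\oplus(U\ten V)$ is a local algebra, $X=kx\oplus xV$ is a right $\Lambda$-module and $Y=ky\oplus Uy$ is a left $\Lambda$-module.

\begin{proposition}\label{p:tor}
For every transducer there are isomorphisms
\[
\Tor_n^\Lambda(X,Y)\cong\begin{cases}
k\oplus\cok(1-\Theta_1)&\text{if }n=0,\\
\ker(1-\Theta_n)\oplus\cok(1-\Theta_{n+1})&\text{if }n\geq1.
\end{cases}
\]
\end{proposition}

Before proving this, we record what it says about idempotent ideals.

\begin{corollary}\label{c:stratifying}
Let $A=A(\tr)$. The ideal $AeA$ is stratifying if and only if $1-\Theta_n$ is invertible for all $n\geq1$. The ideal $AfA$ is never stratifying.
\end{corollary}

\begin{proof}
We have $Ae=\Lambda\oplus X$ and $eA=\Lambda\oplus Y$. Hence $\Tor^\Lambda_n(Ae,eA)=\Tor_n^\Lambda(X,Y)$ for $n\geq1$, and the multiplication $Ae\ten_\Lambda eA\to A$ has the same kernel as the surjection $X\ten_\Lambda Y\to kz$. The first statement now follows from Proposition~\ref{p:tor}.

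The element $z$ annihilates $X$ and $Y$. So $Y\ten_{fAf}X=Y\ten X$ is a non-zero direct summand of the vector space $Af\ten_{fAf}fA$. Multiplication sends it to zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tor}]
For a vector space $W$ and a linear map $\alpha\colon W\ten U\to W\ten V$, let $M(W,\alpha)$ be the right $\Lambda$-module $W\oplus(W\ten V)$ in which
\[
w\cdot v=w\ten v,\qquad w\cdot u=\alpha(w\ten u),
\]
and $W\ten V$ is annihilated by the radical. For example, $X=M(k,\beta)$.

The kernel of the surjection $W\ten\Lambda\to M(W,\alpha)$ is
\[
\iota(W\ten U)\oplus(W\ten U\ten V),\qquad\text{where }\iota(\xi)=\xi-\alpha(\xi)\in W\ten(U\oplus V).
\]
The map $\iota$ is injective. For $\xi\in W\ten U$, the rules \eqref{eq:products} give
\[
\iota(\xi)\cdot v=\xi\ten v,\qquad
\iota(\xi)\cdot u=-\alpha(\xi)\cdot u=(1\ten\tau)(\alpha(\xi)\ten u).
\]
So the kernel is isomorphic to $M(W\ten U,(1\ten\tau)(\alpha\ten1))$. By induction, the $n$-th syzygy of $X$ is $M(U^{\ten n},\beta_{n+1})$. Thus $X$ has a free resolution with terms $P_n=U^{\ten n}\ten\Lambda$ and differentials
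\[
P_n\to P_{n-1},\qquad \xi\ten1\mapsto\xi-\beta_n(\xi)\in U^{\ten(n-1)}\ten(U\oplus V).
\]

Now tensor with $Y$. We have
\[
P_n\ten_\Lambda Y=(U^{\ten n}\ten ky)\oplus(U^{\ten n}\ten Uy)\cong U^{\ten n}\oplus U^{\ten(n+1)}.
\]
The differential vanishes on the second summand, because the radical of $\Lambda$ annihilates $Uy$. Since $v\cdot y=\gamma(v)y$, it maps the first summand to the second summand of $P_{n-1}\ten_\Lambda Y$ by $1-(1\ten\gamma)\beta_n=1-\Theta_n$. So $P_\bullet\ten_\Lambda Y$ is the direct sum of $k$, placed in degree $0$, and of the two-term complexes $1-\Theta_n\colon U^{\ten n}\to U^{\ten n}$, placed in homological degrees $n$ and $n-1$, for $n\geq1$. Taking homology proves the proposition.
\end{proof}

\subsection{A criterion for derived simplicity}

\begin{proposition}\label{p:criterion}
Let $A$ be a basic finite-dimensional algebra with two simple modules, and let $1=e_1+e_2$ be a decomposition into orthogonal primitive idempotents. Assume that each of $e_1Ae_2$ and $e_2Ae_1$ contains a non-zero element $r$ with $Jr=0=rJ$. Then $A$ is derived simple if and only if neither $Ae_1A$ nor $Ae_2A$ is stratifying.
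\end{proposition}

\begin{proof}
A stratifying ideal $Ae_iA$ yields a recollement with non-zero outer terms. Conversely, suppose we are given a recollement \eqref{eq:recollement} with $B\neq0$ and $C\neq0$. By Lemma~\ref{l:recollement}~(a) we may take $Z=j_!(C)$ to be a bounded complex of finitely generated projective modules whose differential $d$ is radical. Let $a\leq b$ be the smallest and the largest degree in which it is non-zero.

We claim that $a=b$. Assume $a<b$. If $Z^a$ and $Z^b$ have a common indecomposable summand, choose a map $Z^a\to Z^b$ which is not radical. It defines a chain map $Z\to Z[b-a]$. This is not null-homotopic, since null-homotopic chain maps have radical components. If there is no common summand, then $Z^b\in\add e_jA$ and $Z^a\in\add e_iA$ with $i\neq j$. Let $g\colon Z^b\to Z^a$ be a matrix with a single non-zero entry $r\in e_iAe_j$, where $Jr=0=rJ$. Then $gd^{b-1}=0$ and $d^ag=0$, so $g$ defines a non-zero chain map $Z\to Z[a-b]$. For degree reasons, zero is the only homotopy between these two complexes. Both cases contradict Lemma~\ref{l:recollement}~(a), and the claim follows.

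So $Z$ is a shifted projective module. As $B\neq0$, it does not contain both $e_1A$ and $e_2A$ as summands, by Lemma~\ref{l:recollement}~(b). Hence the essential image of $i_*$ is $\mathcal Y_e$ for $e=e_1$ or $e=e_2$, and $i_*i^*(A)\cong Q_e$ by Section~\ref{ss:stratifying}.

Put $N=i^*(A)$. By \eqref{eq:Q}, the spaces $\Hom(N,N[n])\cong H^n(Q_e)$ are finite-dimensional and vanish for $n>0$, and $\End(N)\cong A/AeA$ is local. By Lemma~\ref{l:recollement}~(c), the idempotent complete category $\per(B)=\thick(N)$ is Hom-finite, hence Krull--Schmidt, and $N$ is an indecomposable silting object in it. The object $B$ is silting as well. Lemma~\ref{l:silting} shows that $N$ is a shift of a projective $B$-module. Therefore $H^n(Q_e)\cong\Hom(N,N[n])=0$ for $n<0$, that is, $AeA$ is stratifying.
\end{proof}

\begin{corollary}\label{c:eigenvalue}
The algebra $A(\tr)$ is derived simple if and only if $1$ is an eigenvalue of $\Theta_n$ for some $n\geq1$. If it is not derived simple, it has a recollement with outer terms $k$ and $\Lambda$.
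\end{corollary}

\begin{proof}
The non-zero spaces $xV$ and $Uy$ are annihilated by $J$ on both sides. Apply Proposition~\ref{p:criterion} and Corollary~\ref{c:stratifying}.
\end{proof}

\begin{corollary}\label{c:rad2}
A basic finite-dimensional algebra $A$ with two simple modules and $J^2=0$ is derived simple if and only if $e_1Ae_2\neq0$ and $e_2Ae_1\neq0$.
\end{corollary}

\begin{proof}
If $e_jAe_i=0$ with $i\neq j$, then $Ae_i=e_iAe_i$ and $Ae_iA$ is stratifying. Otherwise Proposition~\ref{p:criterion} applies. For $i\neq j$ the space $e_jAe_i\ten_{e_iAe_i}e_iAe_j$ is non-zero, since $e_iAe_i$ is local, and multiplication maps it into $J^2=0$. So neither ideal is stratifying.
\end{proof}

\subsection{Undecidability}

Let $\tm$ be a machine as in Section~\ref{ss:turing} and put $\Sigma=\Gamma\times\{0,1\}$. The second coordinate will serve as a clock. For $n\geq1$ we define a partial map $\theta_n\colon\Sigma^n\to\Sigma^n$. Let $w=(c_1,\varepsilon_1)\cdots(c_n,\varepsilon_n)$.
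\begin{itemize}
\item[(R)] If $c_1\in H$, then $\theta_n(w)$ is the word $w_0=(s,0)(\bl,0)\cdots(\bl,0)$.
\item[(S)] If $c_1\notin H$ and some $\varepsilon_i$ is $0$, then $\theta_n(w)$ is obtained by replacing every $c_i$ by $\varphi(c_{i-1},c_i,c_{i+1})$, where $c_0=c_{n+1}=\bl$, and changing the leftmost $0$ of the clock to $1$.
\end{itemize}
In the remaining case $\theta_n(w)$ is undefined.

\begin{lemma}\label{l:periodic}
The machine $\tm$ halts if and only if $\theta_n$ has a periodic point for some $n\geq1$.
\end{lemma}

\begin{proof}
Rule (S) increases the number of $1$s in the clock. So a periodic orbit uses rule (R), and hence contains $w_0$.

Consider the orbit of $w_0$ before rule (R) is first used. As long as the head of $\tm$ has stayed in the cells $1,\ldots,n$, the other cells are blank, and the first coordinates of the words in the orbit reproduce the run of $\tm$. If the head moves to cell $n+1$, we obtain a word without a head. Rule (S) keeps it without a head, so rule (R) is never reached. Thus if $w_0$ is periodic, the run of $\tm$ reaches a halting state.

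Conversely, let $\tm$ halt after $t$ steps and take $n>t$. During these steps the head stays in the cells $1,\ldots,n$ and the clock does not run out. So the first letter of $\theta_n^t(w_0)$ has its first coordinate in $H$, and $\theta_n^{t+1}(w_0)=w_0$.
\end{proof}

\begin{theorem}\label{t:undecidable}
From a Turing machine $\tm$ one can compute a quiver with two vertices and a set of monomial and binomial relations with coefficients $\pm1$, such that over every field the resulting algebra $A(\tm)$ has radical cube zero and is derived simple if and only if $\tm$ halts. In particular, derived simplicity is undecidable over every field.
\end{theorem}

\begin{proof}
We realise all the maps $\theta_n$ by one transducer. Let $U$ have basis $\Sigma$. Let $V$ have a basis consisting of two symbols $r_0,r_1$ and of the triples
\[
[b,(c,\varepsilon),\delta]\in\Gamma\times\Sigma\times\{0,1\}.
\]
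For bits $\varepsilon$ and $\delta$, put $(\varepsilon',\delta')=(1,1)$ if $\varepsilon=\delta=0$, and $(\varepsilon',\delta')=(\varepsilon,\delta)$ otherwise. Define
\begin{align*}
\beta(c,\varepsilon)&=\begin{cases}r_0&\text{if }c\in H,\\ [\bl,(c,\varepsilon),0]&\text{if }c\notin H,\end{cases}\\
\tau(r_0\ten(d,\eta))&=(s,0)\ten r_1,\\
\tau(r_1\ten(d,\eta))&=(\bl,0)\ten r_1,\\
\tau([b,(c,\varepsilon),\delta]\ten(d,\eta))&=(\varphi(b,c,d),\varepsilon')\ten[c,(d,\eta),\delta'],\\
\gamma(r_0)=(s,0),\qquad\gamma(r_1)&=(\bl,0),\\
\gamma([b,(c,\varepsilon),\delta])&=\begin{cases}(\varphi(b,c,\bl),\varepsilon')&\text{if }\delta'=1,\\ 0&\text{if }\delta'=0.\end{cases}
\end{align*}
Call this transducer $\tr$ and put $A(\tm)=A(\tr)$. The three maps send basis vectors to basis vectors or to zero. So $A(\tm)$ is defined by all paths of length three together with the elements
\[
uu',\quad vv',\quad vu+\tau(v\ten u),\quad xu-x\beta(u),\quad vy-\gamma(v)y,\quad yx,
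\]
where $u,u',v,v'$ run through the chosen bases. These relations have the required form and do not depend on $k$.

Identify $\Sigma^n$ with a basis of $U^{\ten n}$, and let $w=(c_1,\varepsilon_1)\cdots(c_n,\varepsilon_n)$. If $c_1\in H$, the formulas give $\Theta_n(w)=w_0$. Let $c_1\notin H$. By induction on $i$, the map $\beta_i$ sends the first $i$ letters of $w$ to the first $i-1$ letters prescribed by rule (S), followed by the state $[c_{i-1},(c_i,\varepsilon_i),\delta]$, where $\delta=1$ exactly when $\varepsilon_j=0$ for some $j<i$. At the end $\gamma$ supplies the last letter if some $\varepsilon_j$ is $0$, and gives zero otherwise. Hence $\Theta_n(w)=\theta_n(w)$ if the right hand side is defined, and $\Theta_n(w)=0$ if it is not.

If $\theta_n$ has no periodic point, then $\Theta_n$ is nilpotent. If it has one, then the sum of the words in a periodic orbit is a non-zero vector fixed by $\Theta_n$. So, in any characteristic, $1$ is an eigenvalue of $\Theta_n$ if and only if $\theta_n$ has a periodic point. Lemma~\ref{l:periodic} and Corollary~\ref{c:eigenvalue} complete the proof.
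\end{proof}

We note two consequences. The first says that stratifying ideals admit no effective finite test.

\begin{corollary}
Fix a field $k$. There is no computable function $b$ with the following property: for every finite-dimensional algebra $A$ and every idempotent $e$, the ideal $AeA$ is stratifying as soon as $H^{-n}(Q_e)=0$ for $1\leq n\leq b(\dim A)$.
\end{corollary}

\begin{proof}
For $A=A(\tm)$ the dimension of each $H^{-n}(Q_e)$ can be computed by linear algebra over the prime field. Such a function would therefore decide whether $AeA$ is stratifying, that is, whether $\tm$ runs forever.
\end{proof}

\begin{corollary}
If ZFC is consistent, there is an algebra over $\mathbb F_2$ with two simple modules and radical cube zero which is not derived simple, but for which this cannot be proved in ZFC.
\end{corollary}

\begin{proof}
Take $A(\tm)$ for a machine $\tm$ which searches for a contradiction in ZFC. The proof of Theorem~\ref{t:undecidable} is carried out in ZFC, so the claim follows from G\"odel's second incompleteness theorem.
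\end{proof}

\subsection{Finite global dimension}

In this subsection $k$ is algebraically closed, and $A$ is a basic finite-dimensional algebra with two simple modules and finite global dimension. Put $S=A/J$ and
\[
D=\sum_p\dim\Ext^p_A(S,S),\qquad h=\sum_p\dim HH^p(A).
\]
Both numbers are finite. The \emph{size} of a perfect complex $M$ is $|M|=\dim\Hom^*(M,S)$. It is the total number of indecomposable projective summands in the terms of a minimal complex representing $M$.

\begin{proposition}\label{p:bound}
If $A$ is not derived simple, then $\per(A)$ has a full exceptional pair $(E,F)$ with $|E|+|F|\leq(h+4)D$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:LY}~(a) there are full exceptional pairs. Choose one for which $|E|+|F|$ is smallest, and put
\[
W=\Hom^*(E,F),\qquad M_E=\Hom^*(E,S),\qquad M_F=\Hom^*(F,S).
\]
Let $m$, $a=|E|$ and $b=|F|$ be the dimensions of these spaces. Note that $a,b\geq1$. By Lemma~\ref{l:LY}~(b) we have $m\leq h$, so it suffices to prove $a+b\leq(m+4)D$.

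Let $\mu\colon M_F\ten W\to M_E$ be the composition map and $\mu'\colon M_F\to\Hom_k(W,M_E)$ its adjoint. Denote their ranks by $\sigma$ and $\rho$. Applying $\Hom^*(-,S)$ to the triangles \eqref{eq:mutation} gives $|L|=b+ma-2\rho$ and $|R|=a+mb-2\sigma$. By minimality $|L|\geq b$ and $|R|\geq a$, so
\begin{equation}\label{eq:minimal}
2\rho\leq ma,\qquad 2\sigma\leq mb.
\end{equation}

Next, composition and evaluation give a triangle
\[
M_F\ten W\ten E\longrightarrow(M_E\ten E)\oplus(M_F\ten F)\longrightarrow S\longrightarrow(M_F\ten W\ten E)[1].
\]
Indeed, the first two maps compose to zero, and the induced map from the cone of the first one to $S$ becomes invertible under $\Hom^*(E,-)$ and $\Hom^*(F,-)$. Applying $\Hom^*(-,S)$, we find that $D=\dim\ker\partial+\dim\cok\partial$ for the map
\begin{align*}
\partial\colon\End_k(M_E)\oplus\End_k(M_F)&\longrightarrow\Hom_k(M_F\ten W,M_E),\\
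(g,g')&\longmapsto g\mu-\mu(g'\ten1).
\end{align*}
The kernel of $\partial$ contains all pairs $(g,0)$ with $g\mu=0$ and all pairs $(0,g')$ with $\mu'g'=0$. Counting these, and comparing the dimensions of the source and the target of $\partial$, we obtain
\begin{equation}\label{eq:D}
a(a-\sigma)\leq D,\qquad b(b-\rho)\leq D,\qquad mab-a^2-b^2\leq D.
\end{equation}

If $\sigma<a$, then \eqref{eq:D} gives $a\leq D$ and $b-\rho\leq D$. Hence $b\leq D+mD/2$ by \eqref{eq:minimal}, and we are done. The case $\rho<b$ is symmetric.

It remains to treat $\sigma=a$ and $\rho=b$. Now \eqref{eq:minimal} reads $2b\leq ma$ and $2a\leq mb$, which forces $m\geq2$. Suppose $m=2$. Then $a=b$, and $\mu$ is a pair of $a\times a$ matrices. A general such pair is equivalent to the identity together with a diagonal matrix, so $\dim\ker\partial\geq a$ for it. By upper semicontinuity the same holds for every pair, and $a+b\leq2D$. Suppose finally that $m\geq3$ and, by symmetry, that $a\leq b$. Using $a^2\leq ab$ and $b^2\leq mab/2$ in \eqref{eq:D}, we get
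\[
D\geq(m/2-1)ab\geq b/2.
\]
So $a+b\leq4D$.
\end{proof}

\begin{theorem}\label{t:decidable}
Let $k$ be the algebraic closure of a prime field. There is an algorithm which decides derived simplicity for finite-dimensional $k$-algebras with two simple modules and finite global dimension.
\end{theorem}

\begin{proof}
Let $A$ be given by a quiver with relations. Minimal projective resolutions of $S$ and of the bimodule $A$ are finite, so we can compute $D$, $h$ and $N=(h+4)D$. By Proposition~\ref{p:bound} and Section~\ref{ss:pairs}, the algebra $A$ fails to be derived simple exactly when there is a full exceptional pair $(E,F)$ of total size at most $N$.

An exceptional object is indecomposable, so the non-zero terms of its minimal complex lie in consecutive degrees. After shifting $E$ and $F$ separately, we may take them in the degrees $1,\ldots,N$. This leaves finitely many possibilities for their terms. For each of these, the differentials range over an explicit affine variety.

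Being an exceptional pair is a condition on the ranks of the differentials of the Hom complexes between $E$ and $F$. For an exceptional pair, form the cones of the evaluation maps
\[
A'=\Cone\bigl(\cHom_A(F,A)\ten F\to A\bigr),\qquad A''=\Cone\bigl(\cHom_A(E,A')\ten E\to A'\bigr).
\]
Then $\Hom^*(E\oplus F,A'')=0$, and the cone of $A\to A''$ lies in $\thick(E\oplus F)$. So the pair is full if and only if $A''$ is acyclic. This is again a rank condition on matrices whose entries are polynomials in the chosen differentials.

We have thus reduced the problem to deciding whether finitely many explicit constructible sets over $k$ are all empty. This can be done by quantifier elimination for algebraically closed fields \cite[Section 3.2]{Marker}.
\end{proof}

\section{Examples}\label{s:example}

The dimension of $A(\tm)$ grows with $\tm$. In this section we fix the spaces $U$ and $V$ and let the maps of the transducer vary.

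\subsection{A ten-dimensional family}

Let $U=ku$ and $V=kv$. For $q,t\in k$ put
\[
\beta(u)=v,\qquad\tau(v\ten u)=q\,u\ten v,\qquad\gamma(v)=tu.
\]
The resulting algebra $A_{q,t}$ has dimension $10$ by \eqref{eq:dim}. Its quiver has two loops $u,v$ at $e$ and the two arrows $x,y$. Besides all paths of length three, the relations are
\[
u^2,\quad v^2,\quad vu+q\,uv,\quad xu-xv,\quad vy-t\,uy,\quad yx.
\]
For $q\neq0$, the algebra $\Lambda$ is a quantum exterior algebra, and $X$ is a module of the kind studied in \cite{Schulz}. The operator $\Theta_n$ is multiplication by $tq^{n-1}$. So Corollary~\ref{c:eigenvalue} gives the following.

\begin{example}
The algebra $A_{q,t}$ is derived simple if and only if $tq^j=1$ for some integer $j\geq0$. In particular, over $\mathbb C$ the set of all $t$ for which $A_{2,t}$ is derived simple is $\{1,\frac12,\frac14,\ldots\}$. Thus derived simplicity is not a constructible condition in families of algebras.
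\end{example}

\subsection{A fixed quiver}

Cassaigne, Halava, Harju and Nicolas \cite{CHHN} proved that the following problem is undecidable: given two $9\times9$ integer matrices $g_1,g_2$, determine whether some non-empty product of them has a zero in the upper left corner.

Let $U$ have basis $u_1,u_2$ and let $V=U\ten k^{10}$, where the elements $w=(w_1,\ldots,w_{10})$ of $k^{10}$ are row vectors. Let $G_i$ be the block diagonal matrix with blocks $g_i$ and $1$, and let $\nu=(1,0,\ldots,0,1)\in k^{10}$. Define a transducer $\tr(g_1,g_2)$ by
\begin{gather*}
\beta(u_i)=u_i\ten\nu G_i,\qquad
\tau\bigl((u_i\ten w)\ten u_j\bigr)=u_i\ten(u_j\ten wG_j),\\
\gamma(u_i\ten w)=(w_{10}-w_1)u_i.
\end{gather*}

\begin{corollary}
Let $k$ have characteristic zero. Derived simplicity is undecidable for $k$-algebras of dimension $89$ with radical cube zero and integral relations, whose quiver has two vertices, one arrow in each direction and $22$ loops at one vertex.
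\end{corollary}

\begin{proof}
By \eqref{eq:dim}, the algebra $A(\tr(g_1,g_2))$ has dimension $4\cdot22+1=89$, and its quiver is the one described. Induction on $n$ gives
\[
\beta_n(u_{i_1}\ten\cdots\ten u_{i_n})=u_{i_1}\ten\cdots\ten u_{i_{n-1}}\ten(u_{i_n}\ten\nu G_{i_1}\cdots G_{i_n}).
\]
Hence $1-\Theta_n$ is diagonal in the basis of words, and its eigenvalue on $u_{i_1}\ten\cdots\ten u_{i_n}$ is the upper left entry of $g_{i_1}\cdots g_{i_n}$. By Corollary~\ref{c:eigenvalue}, the algebra is derived simple if and only if one of these integers is zero.
\end{proof}

\end{document}
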